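\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Null-homologous Lagrangian spheres]{Null-homologous Lagrangian spheres in nodal Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a projective Calabi--Yau threefold, smooth apart from a single ordinary double point, whose smooth locus contains a Lagrangian sphere which is zero in the integral homology of the threefold. The same method applies to a quintic with fifteen nodes. The question of whether Lagrangian spheres in Calabi--Yau threefolds are homologically essential thus has a negative answer for minimal models; we leave it open for smooth ones. In the other direction, we prove that Lagrangian spheres are essential in every Liouville six-manifold whose wrapped Fukaya category in characteristic two is described by a quiver with potential.
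\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

A Lagrangian sphere of even dimension has self-intersection $\pm2$, so it cannot bound. In odd dimensions it can: the graph of the Hopf map gives a null-homologous Lagrangian sphere in $\bC^2\times\bP^1$ \cite{ALP}. Calabi--Yau manifolds have been expected to behave differently. Their Lagrangian spheres are never displaceable \cite{FOOO}, and both special Lagrangians and vanishing cycles pair non-trivially with a holomorphic volume form.

Smith and Thomas \cite[Section 4]{ST} pointed out that no null-homologous Lagrangian sphere was known in a Calabi--Yau threefold. Abouzaid and Smith \cite[Section 1.2]{AS} were led by the Thomas--Yau conjecture \cite{TY} to ask whether such spheres are impossible, and their heuristic argument singles out dimension three. The literature contains results of three kinds:
\begin{itemize}
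\item Lagrangian spheres are essential in the $A_2$ Milnor fibres \cite{AS}, in all $A_m$ Milnor fibres by work of Seidel \cite{Seidel:Am}, and in a further class of affine varieties studied by Li \cite{Li};
\item Smith, Thomas and Yau \cite{STY}, and Corti and Smith \cite{CS}, describe null-homologous Lagrangian spheres in projective threefolds whose canonical class is not nef;
\item Greer \cite{Greer} found Lagrangian spheres in rigid Calabi--Yau threefolds which are not vanishing cycles, but these spheres are essential.
\end{itemize}

We show here that null-homologous spheres exist once the threefold is allowed one node. They come from a discrepancy between complex and symplectic deformations. The discriminant of an isolated hypersurface singularity is irreducible \cite{Teissier}. A Calabi--Yau threefold containing the singularity may, however, realise only a slice of its versal deformation, and the discriminant of the slice can have several components. We pass from one component to another through hypersurfaces which are symplectic but not holomorphic.

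\vspace{0.3cm}

\noindent\textbf{\emph{Convention.}} A \emph{node} is an ordinary double point. A \emph{Calabi--Yau threefold} is a connected projective threefold $X$ with at worst nodes, with trivial canonical sheaf, and with $H^1(\cO_X)=H^2(\cO_X)=0$. Lagrangian spheres are smoothly embedded in the smooth locus $X^{\reg}$. Homology has integer coefficients unless others are indicated.

\subsection{Results}

Let $(V,\omega)$ be a compact K\"ahler fourfold and $\cL\to V$ a holomorphic line bundle. Hypersurfaces in $V$ carry the restriction of $\omega$.

\begin{thm}\label{thm:main}
Let $f\in H^0(\cL)$ define a hypersurface $X_0$ which contains a smooth compact complex surface $S$. Assume that:
\begin{enumerate}
\item the singular points of $X_0$ are $p,q_1,\dots,q_k\in S$, where $k\geq0$ and the $q_j$ are nodes;
\item in suitable coordinates centred at $p$, and a suitable trivialisation of $\cL$,
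\begin{equation}\label{eq:D4}
S=\{x=y=0\},\qquad f=xs+yt^2+y^3;
\end{equation}
\item holomorphic sections of $\cL$ can take arbitrary values at $p,q_1,\dots,q_k$;
\item some $h\in H^0(\cL)$ vanishes at all the $q_j$ and has the same $1$-jet at $p$ as $y$.
\end{enumerate}
Then there are holomorphic sections, arbitrarily close to $f$, whose zero set $X$ has exactly $k+1$ singular points, all of them nodes, and contains a Lagrangian sphere $L\subset X^{\reg}$ with $[L]=0\in H_3(X)$.
\end{thm}

\begin{rem}
Symplectic smoothings of complex singularities, which need not be realised holomorphically, were studied in \cite{STY,ST}, and Catanese \cite{Catanese} used a common singular degeneration to identify surfaces symplectically. It is also classical that a surface through a collection of nodes gives a relation among their vanishing cycles. What we add is a way to smooth just one node of such a collection and then return to a holomorphic hypersurface, without changing the symplectic manifold.
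\end{rem}

Our principal application has $k=0$. Let $V_0\to\bP^2$ be the bundle of lines in $\cO\oplus\cO(-1)\oplus\cO(-2)$, with any K\"ahler form.

\begin{thm}\label{thm:one-node}
There are anticanonical hypersurfaces $X\subset V_0$ whose singular set is a single node. Every such $X$ is a Calabi--Yau threefold, and contains a Lagrangian sphere which is zero in $H_3(X)$.
\end{thm}

\begin{cor}\label{cor:blowup}
There is a smooth projective threefold, with a K\"ahler form and a null-homologous Lagrangian sphere $L$, which carries a holomorphic three-form vanishing only along one quadric surface disjoint from $L$.
\end{cor}

The second application concerns the quintic.

\begin{thm}\label{thm:quintic}
There is a quintic $X\subset\bP^4$ with exactly fifteen singular points, all nodes, which contains a sphere that is Lagrangian for the Fubini--Study form and zero in $H_3(X)$.
\end{thm}

\begin{rem}\label{rem:smooth}
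These results fall short of a counterexample in a \emph{smooth} Calabi--Yau threefold, and neither standard way of removing the node in Theorem \ref{thm:one-node} gives one. The node can be smoothed inside $V_0$. Its vanishing cycle then has a non-zero period, and our construction makes $L$ homologous to that cycle up to sign. Since the vanishing cycle is rationally essential, no small resolution of $X$ is K\"ahler \cite[Theorem 2.9]{STY}. The quintics of Theorem \ref{thm:quintic} are factorial \cite{Cheltsov}, so they have no projective small resolution either.
\end{rem}

Our last result goes the other way, for the local Calabi--Yau threefolds which are governed by quivers. Let $Q$ be a finite quiver, $W$ a finite linear combination of cycles over a field $\bK$, and $\Gamma(Q,W)$ the Ginzburg dg algebra \cite{Ginzburg}, whose definition is recalled in Section \ref{sec:parity}. A dg module $E$ is a sum of complexes $E_i$ indexed by the vertices of $Q$.

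\begin{thm}\label{thm:parity}
Suppose that $\bK$ has characteristic two. Let $E$ be a dg module over $\Gamma(Q,W)$ with finite-dimensional total cohomology, and put $d_i=\chi(E_i)$. Then
\[
\sum_{j\leq1}\dim\Ext^j(E,E)\ \equiv\ \sum_i d_i^2-\sum_{a\colon i\to i'}d_id_{i'}\pmod 2 .
\]
\end{thm}

\begin{cor}\label{cor:parity}
Let $M$ be a Liouville six-manifold. Suppose that its $\bZ$-graded wrapped Fukaya category, over a field of characteristic two, is generated by Lagrangians $\Delta_i$ whose endomorphism algebra is quasi-isomorphic to $\Gamma(Q,W)$, with $\Delta_i$ corresponding to the vertex $i$. Then every closed connected exact Lagrangian $L$ with zero Maslov class and with $b_1(L;\bZ/2)$ even is non-zero in $H_3(M;\bZ/2)$. In particular, this holds for every Lagrangian sphere.
\end{cor}

Plumbings of copies of $T^*S^3$ give examples with $W=0$; see \cite{JKL} and the references there. The method of \cite{Seidel:Am} needs a $\bC^*$-action on the category. Theorem \ref{thm:parity} places no homogeneity condition on $W$, and no rigidity condition on $E$.

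\section{Proof of the applications}\label{sec:applications}

This section deduces Theorems \ref{thm:one-node} and \ref{thm:quintic} from Theorem \ref{thm:main}. In both cases we recognise the singularity \eqref{eq:D4} by the following criterion.

\begin{lem}\label{lem:normal-form}
Consider a holomorphic germ at the origin of $\bC^4$ of the form
\[
f=xs\alpha+y(t^2\beta+s\gamma)+x^3C+y^3D,
\]
where $\alpha,\beta,D$ are units and $\gamma(0)=0$. There are coordinates $(x',y',s',t')$ in which $f=x's'+y't'^2+y'^3$, such that $(x',y')=(x,y)$ as ideals and $y'/y$ is a unit.
\end{lem}

\begin{proof}
Put $x'=x\alpha+y\gamma$. Expanding the cube of $x=(x'-y\gamma)/\alpha$ gives $x^3C=x'R+y^3R'$, where $R$ vanishes to second order and $R'(0)=0$. With $s'=s+R$ we obtain
\[
f=x's'+yt^2\beta+y^3(D+R').
\]
Choose a cube root $\kappa$ of the unit $D+R'$, and set $y'=\kappa y$ and $t'=t\sqrt{\beta/\kappa}$.
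\end{proof}

\subsection{A threefold with one node}

We present $V_0$ as the quotient of $(\bC^3\setminus0)\times(\bC^3\setminus0)$ by the action
\[
(\lambda,\mu)\cdot(u_0,u_1,u_2;\,z,x,y)=(\lambda u_0,\lambda u_1,\lambda u_2;\ \mu z,\ \mu\lambda^{-1}x,\ \mu\lambda^{-2}y).
\]
The six weights sum to $(0,3)$, so the sections of $\cL=K_{V_0}^{-1}$ are spanned by
\[
z^ax^by^cP(u),\qquad a+b+c=3,\quad \deg P=b+2c .
\]
Let $S=\{x=y=0\}\cong\bP^2$. Every section restricts on $S$ to a multiple of $z^3$, so an anticanonical hypersurface either contains $S$ or misses it.

\begin{lem}\label{lem:connected}
The pairs $(w,F)\in V_0\times H^0(\cL)$ for which $F^{-1}(0)$ has a node at $w$, and no other singular point, form a connected manifold.
\end{lem}

\begin{proof}
We first show that $w\notin S$. Otherwise $F$ vanishes on $S$, so that $F=z^2(xA+yB)$ modulo $(x,y)^2$, with $A(u)$ linear and $B(u)$ quadratic. The singular points on $S$ are the solutions of $A=B=0$. Such a point is a node exactly when the line and the conic cross transversely there, and then they meet in a second point.

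Next, $\cL$ is the cube of the line bundle generated by the sections $z$, $xu_i$ and $yu_iu_j$. On each of the charts $\{x=u_i=1\}$ and $\{y=u_i=1\}$, these sections include the constant $1$ and the four affine coordinates. Hence $H^0(\cL)$ surjects onto the $1$-jets of $\cL$ at every point of $V_0\setminus S$. The pairs with $F$ singular at $w\notin S$ therefore form a vector bundle over $V_0\setminus S$, and the set in question is Zariski open in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one-node}]
Let $X$ be a nodal anticanonical hypersurface. Its canonical sheaf is trivial by adjunction. Since $H^i(\cO_{V_0})=0$ for $i>0$, Serre duality and the sequence $0\to K_{V_0}\to\cO_{V_0}\to\cO_X\to0$ show that $X$ is connected with $H^1(\cO_X)=H^2(\cO_X)=0$.

Now take
\[
f=z^2(xu_1+yu_2^2)+x^3C(u)+y^3D(u),
\]
with $C$ a general cubic and $D$ a general sextic. The sections $x^3C+y^3D$ have base locus $S$, so $X_0=f^{-1}(0)$ is smooth away from $S$ by Bertini's theorem. Its only singular point on $S$ is $p=\{u_1=u_2=0\}$. In the chart $z=u_0=1$, with $s=u_1$ and $t=u_2$, Lemma \ref{lem:normal-form} applies. Thus conditions (1) and (2) of Theorem \ref{thm:main} hold with $k=0$. The section $z^3$ gives (3), and a multiple of $z^2yu_0^2$ gives (4).

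It follows that some one-nodal anticanonical hypersurface contains a null-homologous Lagrangian sphere. By Lemma \ref{lem:connected}, and Lemma \ref{lem:moser} below, all of them do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowup}]
Let $\tilde X\to X$ be the blow-up of the node, with exceptional quadric $N\cong\bP^1\times\bP^1$. The blow-up of $V_0$ has a K\"ahler form equal to $\omega$ outside an arbitrarily small neighbourhood of the exceptional divisor, so $L$ remains Lagrangian. The volume form of $X^{\reg}$ extends over $\tilde X$ with a simple zero along $N$. Finally, since $H_3(N)=0$, the map $H_3(\tilde X)\to H_3(\tilde X,N)\cong H_3(X)$ is injective.
\end{proof}

\subsection{Quintics}

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
Use coordinates $[x:y:u_0:u_1:u_2]$ on $\bP^4$, and let $S$ be the plane $\{x=y=0\}$. Put
\[
A=u_1(u_1-u_0)(u_1-2u_0)(u_1-3u_0),\qquad B=(u_2^2-u_1^2)(u_2^2-16u_0^2),
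\]
and let $f=xA+yB+x^3C+y^3D$, where $C$ and $D$ are general quadrics in all five variables. By Bertini's theorem, the singular set of $f^{-1}(0)$ is $S\cap\{A=B=0\}$. It lies in the chart $u_0=1$, and in the coordinates $(s,t)=(u_1,u_2)$ it consists of the fifteen points
\[
(0,0),\quad(0,\pm4),\quad\text{and}\quad(j,\pm j),\quad(j,\pm4)\quad\text{for }j=1,2,3 .
\]
At the fourteen points other than $p=(0,0)$, the two quartic curves are transverse, so these points are nodes. At $p$, Lemma \ref{lem:normal-form} applies with $\beta=t^2-16$ and $\gamma=-s\beta$. This proves (1) and (2), and a multiple of $yu_0^4$ gives (4).

For (3), take the lines $s=3,2,1,0$ in that order. They carry $4,4,4,3$ of the points. On each line, consider the polynomials in $t$ multiplied by the equations of all the preceding lines. Within total degree five, the available degrees in $t$ are $5,4,3,2$. So we can prescribe the values on each line without changing those on its predecessors. Theorem \ref{thm:main} now applies with $k=14$.
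\end{proof}

\section{Moving a node off the surface}\label{sec:main}

We now prove Theorem \ref{thm:main}. We first split $p$ into two nodes on $S$ and smooth one of them, using a perturbation which is cut off near $p$. The vanishing cycle then bounds the remainder of $S$. After that we move the other node, keeping the hypersurface symplectic, until the cut-off can be removed.

\subsection{Isotopies of nodal hypersurfaces}

\begin{defin}
A smooth section $F$ of $\cL$ is \emph{nodal} if its zero set $Z$ contains finitely many points near which $F$ is holomorphic with a non-degenerate critical point, and if at every other point of $Z$ the derivative $dF$ is surjective with symplectic kernel. A \emph{nodal isotopy} is a smooth path $F_\rho$ of nodal sections, $\rho\in[0,1]$, whose nodes $n_i(\rho)$ move smoothly, and which is holomorphic on balls of a fixed radius about them.
\end{defin}

The next statement is a version of Moser's theorem; compare \cite[Proposition 2.5]{STY}.

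\begin{lem}\label{lem:moser}
A nodal isotopy induces a homeomorphism $Z_0\to Z_1$ which restricts to a symplectomorphism $Z_0^{\reg}\to Z_1^{\reg}$.
\end{lem}

\begin{proof}
There is a smooth time-dependent vector field $\nu_\rho$ on $V$ such that
\begin{equation}\label{eq:nu}
\partial_\rho F_\rho+dF_\rho(\nu_\rho)=0\ \text{ along }Z_\rho,\qquad \nu_\rho(n_i(\rho))=\dot n_i(\rho).
\end{equation}
Near a smooth point, such a field exists because $dF_\rho$ is surjective. Near a node, the holomorphic Morse lemma with a parameter gives charts $\phi_\rho$ centred at $n_i(\rho)$ with $F_\rho\circ\phi_\rho$ independent of $\rho$, and we use $\dot\phi_\rho\circ\phi_\rho^{-1}$. The conditions \eqref{eq:nu} are convex, so the local choices can be patched by a partition of unity on $[0,1]\times V$.

Choose a smooth family of functions $H_\rho$ on $V$ such that $\theta_\rho=\iota_{\nu_\rho}\omega-dH_\rho$ vanishes at the points $n_i(\rho)$. Define a vector field $\xi_\rho$ on $Z_\rho^{\reg}$ by requiring that $\iota_{\xi_\rho}\omega=-\theta_\rho$ on $TZ_\rho^{\reg}$. Near a node, $Z_\rho^{\reg}$ is a complex submanifold, so $|\xi_\rho|\leq|\theta_\rho|$ in the K\"ahler metric. In local coordinates, therefore,
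\begin{equation}\label{eq:gronwall}
|\nu_\rho(w)+\xi_\rho(w)-\dot n_i(\rho)|\ \leq\ \mathrm{const}\cdot|w-n_i(\rho)| .
\end{equation}

The field $\partial_\rho+\nu_\rho+\xi_\rho$ is tangent to the manifold $\bigcup_\rho\{\rho\}\times Z_\rho^{\reg}$. By \eqref{eq:gronwall}, the logarithm of the distance to the nodes changes at a bounded rate along its flow lines. The flow thus exists for all $\rho$, and gives diffeomorphisms $\Psi_\rho\colon Z_0^{\reg}\to Z_\rho^{\reg}$ which extend to homeomorphisms across the nodes. They are symplectic because
\[
\tfrac{d}{d\rho}\Psi_\rho^*\omega=d\,\Psi_\rho^*(\iota_{\nu_\rho+\xi_\rho}\omega)=d\,\Psi_\rho^*(dH_\rho)=0 .\qedhere
\]
\end{proof}

\subsection{Cut-off perturbations}

Fix disjoint closed balls $B_0,B_1,\dots,B_k$ about $p,q_1,\dots,q_k$, with trivialisations of $\cL$ in which the centre of each ball is the only critical point of $f$ there. On $B_0$ we use the model \eqref{eq:D4}. Let $\psi$ be a smooth function which is supported in the chart \eqref{eq:D4}, equals $1$ near $B_0$, and vanishes near the other balls.

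Every section $F$ below differs from $f$ by a small element of the finite-dimensional space spanned by $H^0(\cL)$ and by $\psi$, $\psi y$ and $\psi t$. Such an $F$ is holomorphic near each ball. It has one critical point in each $B_j$ with $j\geq1$, and four in $B_0$ when counted with multiplicity, since \eqref{eq:D4} has Milnor number four. Outside the balls, its zero set is cut out transversely and is $C^1$-close to $X_0$, hence symplectic. To check that $F$ is nodal, it therefore suffices to examine these critical points.

Write $g(y,t)=yt^2+y^3$. For small $v=(\eta,\tau)\in\bC^2$ define
\begin{equation}\label{eq:Fv}
F_v=f+\psi\cdot\bigl(2g(v)-(\tau^2+3\eta^2)\,y-2\eta\tau\,t\bigr),\qquad Z_v=F_v^{-1}(0).
\end{equation}
This section agrees with $f$ near the $q_j$, which therefore remain nodes.

\begin{lem}\label{lem:U}
There is a set $U\subset\bC^2$, which contains $(1,0)$ and is the complement of finitely many complex lines through the origin, with the following property. For small $v\in U$, the section $F_v$ is nodal, and its nodes are the $q_j$ and the point $\{x=s=0,\ (y,t)=v\}$.
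\end{lem}

\begin{proof}
On $B_0$ we have $F_v=xs+g(w)-dg_v(w)+2g(v)$, where $w=(y,t)$. The critical points satisfy $x=s=0$ and $dg_w=dg_v$. The latter condition is the pair of equations $(t\pm\sqrt3\,y)^2=(\tau\pm\sqrt3\,\eta)^2$, whose solutions are
\[
w=\pm v,\ \pm v^*,\qquad\text{where }v^*=(\tau/\sqrt3,\ \sqrt3\,\eta).
\]
If $\tau^2\neq3\eta^2$, these four points are distinct, and so each is non-degenerate. By Euler's identity $dg_w(w)=3g(w)$, the critical value at $w$ is
\begin{equation}\label{eq:values}
2\bigl(g(v)-g(w)\bigr).
\end{equation}
Since $g$ is odd, we may take $U$ to be the set where
\[
(\tau^2-3\eta^2)\,g(v)\,\bigl(g(v)^2-g(v^*)^2\bigr)\neq0 .
\]
The left side is a homogeneous polynomial in $v$, with value $-3$ at $(1,0)$.
\end{proof}

\subsection{A vanishing cycle which bounds}

\begin{prop}\label{prop:bounds}
Fix a small $r>0$. For all sufficiently small $\eta>0$, the point $v=(\eta,r)$ lies in $U$, and $Z_v^{\reg}$ contains a Lagrangian sphere which is zero in $H_3(Z_v)$.
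\end{prop}

\begin{proof}
The first assertion holds because the line $\{\tau=r\}$ meets the complement of $U$ in a finite set. For the second, abbreviate $F_{(\eta,r)}$ and $Z_{(\eta,r)}$ to $F^\eta$ and $Z^\eta$.

The section $F^0=f-r^2\psi y$ vanishes on $S$. On $B_0$ it is
\[
F^0=xs+yt',\qquad t'=t^2+y^2-r^2 .
\]
So $Z^0$ has exactly two singular points in $B_0$, the nodes $n_\pm=\{x=y=s=0,\ t=\pm r\}$. As $\eta$ becomes positive, the node $n_+$ persists and moves smoothly. The critical point near $n_-$ acquires the small non-zero value $4g(v)$, by \eqref{eq:values}.

The functions $(x,y,s,t')$ are coordinates centred at $n_-$. Let $B$ be a small round open ball in these coordinates, whose closure avoids $n_+$. For small $\eta>0$, the set $Z^\eta\cap\bar B$ is a Milnor fibre of the node, diffeomorphic to the disc bundle $D^*S^3$. Its third homology is generated by the vanishing cycle $L$, which is a Lagrangian sphere for $\omega$ \cite[Section 16b]{Seidel:book}. Explicitly, $L$ is the intersection of $Z^\eta$ with the local stable manifold of the critical point, for the gradient flow of $\operatorname{Re}F^\eta$. This stable manifold varies smoothly with $\eta$, so it does reach the zero level once the critical value is small.

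Let $K^\eta=Z^\eta\cap\partial B$. The formula $[x:t']=[-y:s]$ defines a fibre bundle $K^0\to\bP^1$ with fibre $S^3$, and its fibre over $[0:1]$ is $S\cap\partial B$. Hence $S\cap\partial B$ generates $H_3(K^0)\cong\bZ$. This sphere is the boundary of the compact oriented four-manifold $S\setminus B\subset Z^0\setminus B$. We conclude that the map
\begin{equation}\label{eq:link}
H_3(K^\eta)\longrightarrow H_3(Z^\eta\setminus B)
\end{equation}
is zero when $\eta=0$.

For small $\eta\geq0$, the pairs $(Z^\eta\setminus B,K^\eta)$ are all homeomorphic. Indeed, the sections $F^\eta$ form a nodal isotopy outside $B$, and their zero sets are transverse to $\partial B$. So there is a vector field on $V\setminus B$ which satisfies \eqref{eq:nu} and is tangent to $\partial B$, and its flow gives the homeomorphisms. Thus \eqref{eq:link} also vanishes for small $\eta>0$.

Finally, the unit cotangent bundle of $S^3$ has a section, so $H_3(K^\eta)\to H_3(Z^\eta\cap\bar B)$ is surjective. The sphere $L$ is therefore homologous to a cycle in $K^\eta$, and every such cycle bounds in $Z^\eta$.
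\end{proof}

When $V=V_0$, the hypersurfaces just constructed are not holomorphic. This is forced: by Friedman's criterion \cite{Friedman}, a holomorphic deformation of a Calabi--Yau threefold cannot smooth just one of two nodes whose vanishing cycles are homologous. The term responsible in \eqref{eq:Fv} is the multiple of $t$. Its coefficient $2\eta\tau$ vanishes on the axis $\eta=0$, where $Z_v$ contains $S$, but it also vanishes on the axis $\tau=0$. We now move to this second axis.

\subsection{Removing the cut-off}

\begin{prop}\label{prop:holomorphic}
For all sufficiently small $r>0$, there is a nodal isotopy from $F_{(r,0)}$ to a holomorphic section. This section tends to $f$ as $r\to0$.
\end{prop}

\begin{proof}
By (3), there are $e_0,\dots,e_k\in H^0(\cL)$ such that $e_i$ has value $1$ at the centre of $B_i$ and vanishes at the other centres. For small parameters, the section
\[
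f+ah+be_0+c_1e_1+\dots+c_ke_k
\]
has a unique critical point in $B_j$ for each $j\geq1$. Its critical value there is a holomorphic function of the parameters, with differential $dc_j$ at the origin, because $h(q_j)=0$. By the implicit function theorem, these $k$ critical values all vanish along a graph $c_j=c_j(a,b)=O(|a|^2+|b|^2)$. We obtain holomorphic sections
\[
f_{a,b}=f+ah+be_0+O(|a|^2+|b|^2),
\]
each of whose zero sets has a node in every $B_j$ with $j\geq1$.

For $\rho\in[0,1]$, and $\zeta\in\bC$ with $|\zeta-2|\leq1$, put
\[
G_{\rho,\zeta}=f_{-3\rho r^2,\ \rho\zeta r^3}+(1-\rho)\,\psi\cdot(\zeta r^3-3r^2y).
\]
Then $G_{0,2}=F_{(r,0)}$, each $G_{1,\zeta}$ is holomorphic, and all these sections have nodes in $B_1,\dots,B_k$. It remains to choose $\zeta$, as a function of $\rho$, so that there is exactly one node in $B_0$.

At $p$, the function $h-y$ vanishes to second order and $e_0-1$ vanishes. Consequently
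\begin{equation}\label{eq:rescale}
r^{-3}\,G_{\rho,\zeta}(r^{3/2}x,\ ry,\ r^{3/2}s,\ rt)=xs+yt^2+y^3-3y+\zeta+O(r),
\end{equation}
uniformly in $\rho$ and $\zeta$ and on compact subsets of $\bC^4$. The limit as $r\to0$ has four non-degenerate critical points, at $x=s=0$ and
\[
(y,t)=(1,0),\quad(-1,0),\quad(0,\sqrt3),\quad(0,-\sqrt3).
\]
Its critical values are $\zeta-2$, $\zeta+2$, $\zeta$ and $\zeta$ respectively.

For small $r$, the function \eqref{eq:rescale} has a non-degenerate critical point near each of these. They account for all four critical points of $G_{\rho,\zeta}$ in $B_0$. The last three critical values do not vanish on the disc $|\zeta-2|\leq1$. The first is holomorphic in $\zeta$, smooth in $\rho$, and uniformly close to $\zeta-2$. By Rouch\'e's theorem it has exactly one zero $\zeta(\rho)$ in the disc. This zero is simple, so it depends smoothly on $\rho$, and $\zeta(0)=2$. The path $G_{\rho,\zeta(\rho)}$ is the required nodal isotopy.
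\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $r$ small enough for Propositions \ref{prop:bounds} and \ref{prop:holomorphic}, and so that Lemma \ref{lem:U} holds whenever $|v|<2r$. Then choose $\eta<r$ as in Proposition \ref{prop:bounds}.

The set $U\cap\{|v|<2r\}$ is the complement of finitely many complex lines in a ball, so it contains a smooth path from $(\eta,r)$ to $(r,0)$. This path gives a nodal isotopy from $F_{(\eta,r)}$ to $F_{(r,0)}$. Proposition \ref{prop:holomorphic} continues it to a holomorphic section, whose zero set $X$ has $k+1$ nodes. By Lemma \ref{lem:moser}, there is a homeomorphism $Z_{(\eta,r)}\to X$ which is a symplectomorphism of the smooth loci. The image of the sphere from Proposition \ref{prop:bounds} is Lagrangian, and is zero in $H_3(X)$.
\end{proof}

\section{Parity for quivers with potential}\label{sec:parity}

Throughout this section $\bK$ has characteristic two, so we omit signs. The algebra $\Gamma=\Gamma(Q,W)$ is the path algebra of a graded quiver with the following generators: the arrows $a$ of $Q$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and a loop $t_i$ of degree $-2$ at each vertex. Writing $t=\sum t_i$, the differential is
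\[
da=0,\qquad da^*=\partial_aW,\qquad dt=\sum_a[a,a^*],
\]
where $\partial_a$ is the cyclic derivative. We use the familiar description of modules as critical points of a trace function \cite{Ginzburg}, together with the fact that a Hessian has even rank in characteristic two.

\subsection{A finite model for the Ext groups}

Let $R$ be the span of the vertex idempotents and $G$ the span of the generators. The standard bimodule resolution
\[
0\to\Gamma\otimes_RG\otimes_R\Gamma\to\Gamma\otimes_R\Gamma\to\Gamma\to0
\]
shows that $\Ext^*(E,E')$ is the cohomology of a complex with underlying graded space
\begin{equation}\label{eq:T}
T(E,E')=\Hom_R(E,E')\ \oplus\ \Hom_R(G\otimes_RE,E')[-1].
\end{equation}
A cocycle of degree one is the same as an upper triangular dg module structure on $E'\oplus E$ with the given diagonal blocks.

\begin{lem}\label{lem:finite}
A dg module with finite-dimensional total cohomology is quasi-isomorphic to a finite-dimensional dg module.
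\end{lem}

\begin{proof}
Since $\Gamma$ lies in non-positive degrees, the canonical truncations of a dg module are dg modules. In the derived category, the module is thus an iterated extension of its finitely many cohomology modules, each of which is finite-dimensional. By \eqref{eq:T}, any extension of two finite-dimensional dg modules is represented on their direct sum.
\end{proof}

\subsection{The parity formula}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
By Lemma \ref{lem:finite} we may assume that $E$, and hence $T=T(E,E)$, is finite-dimensional. The space $T^1$ consists of tuples $(\delta,a,a^*,t)$ of linear maps between the appropriate summands $E_i$, of degrees $1,0,-1,-2$ respectively. Such a tuple defines a dg module, with differential $\delta$, exactly when the element
\begin{equation}\label{eq:MC}
\Bigl(\delta^2,\quad[\delta,a],\quad[\delta,a^*]+\partial_aW,\quad[\delta,t]+\sum_a[a,a^*]\Bigr)\ \in\ T^2
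\end{equation}
vanishes. The differential $T^1\to T^2$ is the linearisation of \eqref{eq:MC} at the tuple defining $E$.

The trace pairing identifies $T^2$ with the dual of $T^1$. The four entries of \eqref{eq:MC} are then the derivatives, with respect to $t$, $a^*$, $a$ and $\delta$, of the polynomial
\[
\Phi=\tr\Bigl(t\delta^2+\sum_aa^*[\delta,a]+W\Bigr).
\]
So the differential $T^1\to T^2$ is the Hessian of $\Phi$. This is a symmetric matrix, and its diagonal entries vanish because $\partial^2/\partial w^2$ annihilates every polynomial in a variable $w$ in characteristic two. It is therefore alternating, and has even rank. It follows that
\[
\sum_{j\leq1}\dim\Ext^j(E,E)\equiv\dim T^{\leq1}\pmod2 .
\]

It remains to count dimensions. An arrow $a\colon i\to i'$ and its reverse contribute
\[
\dim\Hom^{\leq0}(E_i,E_{i'})+\dim\Hom^{\leq-1}(E_{i'},E_i)=\dim E_i\cdot\dim E_{i'}\equiv d_id_{i'}
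\]
to $\dim T^{\leq1}$. A vertex $i$ and its loop contribute $\dim\End^{\leq1}(E_i)+\dim\End^{\leq-2}(E_i)$. Since $\End^1(E_i)$ and $\End^{-1}(E_i)$ have the same dimension, this is congruent to
\[
\dim\End^0(E_i)=\sum_m(\dim E_i^m)^2\equiv\dim E_i\equiv d_i^2 .
\]
Adding these contributions gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:parity}]
The Floer complexes of $L$ with the $\Delta_i$ define a module $E$ over $\Gamma$. Its cohomology is finite-dimensional because $L$ is compact. Since the $\Delta_i$ generate, we have
\[
\Ext^*(E,E)\cong HF^*(L,L)\cong H^*(L;\bK).
\]
The left side of the formula in Theorem \ref{thm:parity} is thus $1+b_1(L;\bZ/2)$, which is odd. Hence some $d_i$ is odd. Modulo two, $d_i$ is the intersection number of $L$ with the properly embedded submanifold $\Delta_i$, so $[L]\neq0$ in $H_3(M;\bZ/2)$.
\end{proof}

\end{document}
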